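\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\popo}{\pr^1\times\pr^1}
\newcommand{\pnr}{\pr^{n_1}\times\cdots\times\pr^{n_r}}
\newcommand{\Ix}{I_{\X}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ud}{\underline{d}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{ACM sets of points and adapted bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guardo and Van Tuyl determined which parts of the classifications of
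arithmetically Cohen-Macaulay (ACM) sets of points in $\popo$ survive in
$\pnr$. We give short proofs of their theorems on Hilbert functions,
property $(\star)$, and separators. Each proof uses a basis for the functions
on the set that is adapted to all multidegrees at once. The same arguments
remove a depth hypothesis and prove a conjecture of Favacchio and Migliore.
We also give counterexamples to the converse statements that can be checked
by hand.
\end{abstract}
\maketitle

\section{Introduction}

Let $\X\subseteq\pnr$ be a nonempty finite set of points. Its multigraded
coordinate ring $R/\Ix$ has dimension $r$, and $\X$ is {\bf arithmetically
Cohen-Macaulay} (ACM) when this ring also has depth $r$. This is automatic
only for $r=1$.

In $\popo$ the ACM sets have been recognized in three ways: by their Hilbert
functions (Giuffrida, Maggioni, and Ragusa \cite{GMR}), by the position of
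their points (Guardo \cite{Gu} and Van Tuyl \cite{VT}), and by their separators
(Marino \cite{Mar}). The main result of Guardo and Van Tuyl \cite{GV} is that,
for each of the three, one implication holds in greater generality while the
other fails. Our purpose is to prove all of this by a single elementary method.

The method is set up in Section 2. Forms of degree $\ua$ define a space
$V_{\ua}$ of functions on $\X$, and $\X$ is ACM exactly when there is one basis
for the functions on $\X$ that contains a basis of every $V_{\ua}$, each
element entering at a single degree. The only commutative algebra we use is
Nakayama's lemma and the freeness of a Cohen-Macaulay ring over a Noether
normalization.

Section 3 concerns the first difference $\Delta H_{\X}$ of the Hilbert
function. Put $S=k[x_{i,j}\mid 1\le i\le r,\ 1\le j\le n_i]$, with
$\deg x_{i,j}=e_i$.

\begin{theorem}[Theorems \ref{hilbert} and \ref{converse}]\label{introA}
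If $\X$ is ACM, then $\Delta H_{\X}$ is the Hilbert function of an
$\N^r$-graded artinian quotient of $S$. The converse holds when
$n_1=\cdots=n_r=1$.
\end{theorem}

\noindent
The first statement is due to Van Tuyl \cite{VT}; see Maican \cite{Mai} for
nonreduced schemes. The second is proved in \cite[Theorem 3.7]{GV} under the
assumption that the depth is at least $r-1$, by a long analysis of bases and
multiplication maps. Without that assumption it can be deduced from the theory
of Cartwright-Sturmfels$^*$ ideals of Conca, De Negri, and Gorla
\cite[Proposition 1.9, Corollary 1.10]{CDG}, which rests on generic initial
ideals. Our proof only requires choosing one point off a hypersurface. It was
expected in \cite{GV} that the converse would also hold when just one $n_i$
exceeds $1$. Example \ref{eight}, with eight points in $\pr^1\times\pr^2$,
shows that it does not.

In Section 4 we turn to geometry. A set $\X\subseteq\pr^m\times\pr^n$ has
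{\bf property $(\star)$} if, for any $P\times Q$ and $P'\times Q'$ in $\X$, at
least one of $P\times Q'$ and $P'\times Q$ lies in $\X$.

\begin{theorem}[Corollary \ref{star}]\label{introB}
A finite set in $\pr^m\times\pr^n$ with property $(\star)$ is ACM.
\end{theorem}

\noindent
The case $m=1$ is \cite[Theorem 4.5]{GV}, proved by induction with a
Mayer-Vietoris sequence. Favacchio and Migliore \cite[Theorem 3.7]{FM} obtained
the general case by first computing $\Ix$ and then using sheaf cohomology. We
use Newton interpolation instead. The argument works for any number of factors
(Theorem \ref{inclusion}), and so proves \cite[Conjecture 3.10]{FM}, for which
we know of no earlier proof.

Section 5 treats separators. A {\bf separator} of $P\in\X$ is a
multihomogeneous form that vanishes at every point of $\X$ other than $P$, but
not at $P$. The set of minimal degrees of such forms, in the componentwise
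order, is denoted $\deg_{\X}(P)$.

\begin{theorem}[Theorem \ref{separator}]\label{introC}
If $\X\subseteq\pnr$ is ACM, then $|\deg_{\X}(P)|=1$ for all $P\in\X$.
\end{theorem}

\noindent
The proof in \cite[Theorem 5.7]{GV} compares the Hilbert functions of $\X$ and
$\X\setminus\{P\}$, computes a colon ideal, and then runs a lexicographic
descent with a regular sequence. A similar regular sequence argument handles
fat points in two factors \cite{GV2}. We read off $\deg_{\X}(P)$ by expanding
one function in a basis.

Finally, the counterexamples of \cite{GV} to the three converses have $27$,
$27$, and $18$ points, and rely on resolutions found by computer. Those below
have $8$, $8$, and $4$ points, and are verified in the text.

\section{Preliminaries}

The field $k$ is algebraically closed, of any characteristic. Let
$R=k[x_{i,j}\mid 1\le i\le r,\ 0\le j\le n_i]$, graded by
$\deg x_{i,j}=e_i\in\N^r$. We order $\N^r$ componentwise by $\preceq$, and take
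minima and maxima componentwise. The ideal $\Ix$ is generated by the
multihomogeneous forms vanishing on $\X$. Write $A=R/\Ix$ and $s=|\X|$.

Choose coordinates so that no $t_i:=x_{i,0}$ vanishes at a point of $\X$, and
scale the coordinates of each point so that every $t_i$ equals $1$. A form $F$
then gives an element $F|_{\X}$ of the space $k^{\X}$ of functions $\X\to k$.

\begin{definition}
For $\ua\in\N^r$, let $V_{\ua}=V_{\ua}(\X)=\{F|_{\X}\mid F\in R_{\ua}\}$.
Equivalently, $V_{\ua}$ consists of the functions given by polynomials of
degree at most $a_i$ in the affine coordinates of the $i$th factor, for each $i$.
\end{definition}

Clearly $V_{\ua}\subseteq V_{\ub}$ when $\ua\preceq\ub$. Each point has a
separator that is a product of linear forms, so $V_{\ua}=k^{\X}$ for large
$\ua$. Put $T=k[t_1,\ldots,t_r]$. The map $F\mapsto F|_{\X}\,t^{\deg F}$ gives
an identification of graded $T$-modules
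\[
A=\bigoplus_{\ua\in\N^r}V_{\ua}\,t^{\ua}\ \subseteq\ k^{\X}\otimes_k T\cong T^s .
\]
Thus $A$ is a finitely generated $T$-module. Its rank is $s$, because it
contains $t^{\ua}T^s$ for large $\ua$.

We use the following standard consequence of the Auslander-Buchsbaum formula
(see \cite[Chapter I, \S5]{St}): {\it a graded algebra that is module-finite
over a graded polynomial subring is Cohen-Macaulay if and only if it is free
over that subring.}

\begin{lemma}\label{basis}
Let $B=A/(t_1,\ldots,t_r)A$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\X$ is ACM;
\item[(b)] $\dim_k B\le s$;
\item[(c)] there are $f_1,\ldots,f_s\in k^{\X}$ and
$\ud_1,\ldots,\ud_s\in\N^r$ such that
\[V_{\ua}=\Span\{f_j\mid \ud_j\preceq\ua\}\quad\text{for all }\ua\in\N^r.\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $A$ has rank $s$, any surjection $T^s\to A$ has a kernel of rank zero, and
so is an isomorphism. Hence (a) holds if and only if $s$ elements generate $A$
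over $T$. By the graded Nakayama lemma this is equivalent to (b), and the
generators may be taken multihomogeneous, say $f_jt^{\ud_j}$. The module
generated by such elements is $\Span\{f_j\mid\ud_j\preceq\ua\}\,t^{\ua}$ in
degree $\ua$, so they generate $A$ exactly when (c) holds.
\end{proof}

Taking $\ua$ large in (c) shows that the $f_j$ form a basis of $k^{\X}$. We
call it an {\bf adapted basis}, with degrees $\ud_j$. When $r=1$ the spaces
$V_a$ form a chain, so an adapted basis always exists. For any $r$, the
intersection of the spans of two subsets of a basis is spanned by their common
elements. Therefore
\begin{equation}\label{meet}
V_{\ua}\cap V_{\ub}=V_{\min\{\ua,\ub\}}\quad\text{whenever $\X$ is ACM.}
\end{equation}

\begin{remark}
Lemma \ref{basis} is a specialization of known ideas. Condition (b) is the
usual multiplicity test for the Cohen-Macaulay property. The link between free
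multigraded modules and simultaneously split filtrations is familiar from
Klyachko's work on toric vector bundles \cite{Kl}. The ring $T$ is used as a
Noether normalization for ACM points in \cite{LL}.
\end{remark}

\section{ACM sets and their Hilbert functions}

The {\bf Hilbert function} of $\X$ is
$H_{\X}(\ua)=\dim_k A_{\ua}=\dim_k V_{\ua}$. Its {\bf first difference}
$\Delta H_{\X}$, obtained by differencing once in each coordinate, is the unique
function on $\N^r$ with
\begin{equation}\label{sum}
H_{\X}(\ua)=\sum_{\ub\preceq\ua}\Delta H_{\X}(\ub).
\end{equation}
Note that $B$ is an artinian quotient of $S=R/(t_1,\ldots,t_r)$. We first
recover Van Tuyl's theorem, and then prove its converse for products of lines.

\begin{theorem}\label{hilbert}
If $\X$ is ACM, then $\Delta H_{\X}$ is the Hilbert function of $B$.
\end{theorem}

\begin{proof}
For an adapted basis, the elements $f_jt^{\ud_j}$ are a $T$-basis of $A$, so
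$\dim_k B_{\ub}=|\{j\mid\ud_j=\ub\}|$. Since
$H_{\X}(\ua)=|\{j\mid\ud_j\preceq\ua\}|$, the result follows from \eqref{sum}.
\end{proof}

\begin{theorem}\label{converse}
Let $\X\subseteq(\pr^1)^r$. If $\Delta H_{\X}$ is the Hilbert function of an
$\N^r$-graded artinian quotient $S/J$, then $\X$ is ACM.
\end{theorem}

\begin{proof}
Write $S=k[z_1,\ldots,z_r]$. Each $S_{\ua}$ is spanned by $z^{\ua}$, so $J$ is a
monomial ideal. By \eqref{sum}, $H_{\X}(\ua)$ counts the divisors of $z^{\ua}$
that lie outside $J$. In particular $\dim_k S/J=s$. Also, for each minimal
generator $z^{\ua}$ of $J$ we have $H_{\X}(\ua)<\prod_i(a_i+1)=\dim_k R_{\ua}$,
so there is a nonzero form $F_{\ua}\in(\Ix)_{\ua}$.

Pick $E\in(\pr^1)^r$ such that none of these finitely many forms vanishes at
$E$, and such that for each $i$ the $i$th coordinate of $E$ differs from that
of every point of $\X$. Take coordinates $[t_i:z_i]$ with
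$E=[0:1]\times\cdots\times[0:1]$. Then no $t_i$ vanishes at a point of $\X$, and
\[F_{\ua}\equiv F_{\ua}(E)\,z^{\ua}\pmod{(t_1,\ldots,t_r)}.\]
So $B$ is a quotient of $S/J$, and $\dim_k B\le s$. Now apply Lemma \ref{basis}.
\end{proof}

For $r=2$ these two theorems give the classification in \cite{GMR}. The next
example shows that the Hilbert function no longer suffices once a factor has
dimension two.

\begin{example}\label{eight}
Let $P_1,P_2\in\pr^1$ have affine coordinates $x=0$ and $x=1$. Let
$\Y=\{Q_1,\ldots,Q_5\}$ be five points of $\pr^2$, no four of them collinear. Put
$\Y_1=\Y\setminus\{Q_2\}$, $\Y_2=\Y\setminus\{Q_1\}$, and
\[\X=(\{P_1\}\times\Y_1)\cup(\{P_2\}\times\Y_2).\]
Any four of the $Q_j$ span the plane, and lie on two lines that miss the fifth.
So $H_{\Y}=(1,3,5,5,\ldots)$ and $H_{\Y_i}=(1,3,4,4,\ldots)$. We have
$V_{(0,b)}\cong V_b(\Y)$. For $a\ge1$, multiplying by $1-x$ and by $x$ shows that
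$V_{(a,b)}\cong V_b(\Y_1)\oplus V_b(\Y_2)$. Hence, for every such $\Y$,
\[
H_{\X}=\begin{bmatrix}
1&3&5&5&\cdots\\ 2&6&8&8&\cdots\\ 2&6&8&8&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{bmatrix}.
\]

(i) {\it If $Q_3,Q_4,Q_5$ are not collinear, then $\X$ is ACM.} (For generic
points this is in \cite[Example 4.3]{FM}.) Let $y_1,y_2$ be affine coordinates on
$\pr^2$, and choose quadratic polynomials $q_1,q_2$ so that $1,y_1,y_2,q_1,q_2$ is
a basis of $k^{\Y}$. Consider the eight functions
\[1,\ y_1,\ y_2,\ q_1,\ q_2,\ x,\ xy_1,\ xy_2,\]
each with its evident bidegree. A linear relation among them reads $g+xh=0$,
with $g$ in the span of the first five and $h$ in the span of the first three.
Evaluating at $P_1\times Q_j$ and $P_2\times Q_j$ gives $h(Q_j)=0$ for $j=3,4,5$.
So $h=0$, and then $g=0$. The functions are thus independent, and comparison
with $H_{\X}$ shows that they form an adapted basis.

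(ii) {\it If $Q_3,Q_4,Q_5$ lie on a line $\ell=0$, then $\X$ is not ACM.} On $\X$,
the function $(1-x)\ell\in V_{(1,1)}$ is nonzero only at $P_1\times Q_1$. It also
lies in $V_{(0,2)}$, since some conic passes through $Q_2,\ldots,Q_5$ and misses
$Q_1$. It does not lie in $V_{(0,1)}$, since $Q_2,\ldots,Q_5$ are not collinear.
So \eqref{meet} fails.
\end{example}

\begin{corollary}
For $r\ge2$, the converse statement in Theorem \ref{introA} holds in $\pnr$ if
and only if every $n_i$ equals $1$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{converse}. If some $n_i\ge2$, embed
$\pr^1\times\pr^2$ linearly in two of the factors, and fix a point in each other
factor. For the sets of Example \ref{eight}, the space $V_{\ua}$ then depends
only on the two corresponding entries of $\ua$, and is the same as before. So we
again have an ACM set and a non-ACM set with the same Hilbert function. Apply
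Theorem \ref{hilbert} to the first.
\end{proof}

\section{ACM sets and their fibres}

Let $r\ge2$, and decompose $\X$ into its fibres over the first factor:
\[\X=\bigcup_{i=1}^p\{P_i\}\times\Y_i,\]
where $P_1,\ldots,P_p\in\pr^{n_1}$ are distinct and
$\emptyset\ne\Y_i\subseteq\pr^{n_2}\times\cdots\times\pr^{n_r}$. The hypothesis of
the next theorem is the {\bf inclusion property} of \cite{FM}, where the cases
$n_1=1$ and $r=2$ are proved.

\begin{theorem}\label{inclusion}
If $\Y_1\supseteq\cdots\supseteq\Y_p$ and every $\Y_i$ is ACM, then $\X$ is ACM.
\end{theorem}

\begin{proof}
As in Newton interpolation, let $\varphi_i$ be a polynomial on the first factor,
of least possible degree $\alpha_i$, with
\[\varphi_i(P_1)=\cdots=\varphi_i(P_{i-1})=0\quad\text{and}\quad\varphi_i(P_i)=1.\]
Represent an adapted basis for $\Y_i$, with degrees $\ud_{ij}$, by polynomials
$g_{ij}$ of degree $\preceq\ud_{ij}$. There are $\sum_i|\Y_i|=s$ products
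$\varphi_ig_{ij}\in V_{(\alpha_i,\ud_{ij})}$. We show that they satisfy Lemma
\ref{basis}(c).

Let $f$ be a polynomial of degree $\preceq(a,\ub)$ that is not zero on $\X$. Take
the least $i$ such that $f(P_i,Q)\ne0$ for some $Q\in\Y_i$. This $Q$ also lies in
$\Y_1,\ldots,\Y_{i-1}$, so $f(\,\cdot\,,Q)$ vanishes at $P_1,\ldots,P_{i-1}$ but
not at $P_i$. Hence $\alpha_i\le a$. On $\Y_i$ we can write
$f(P_i,\,\cdot\,)=\sum_jc_jg_{ij}$, using only indices with $\ud_{ij}\preceq\ub$.
Then
\[f-\sum_jc_j\varphi_ig_{ij}\]
has degree $\preceq(a,\ub)$ and vanishes on the first $i$ fibres. After at most
$p$ such steps, $f|_{\X}$ is written as a combination of products with
$(\alpha_i,\ud_{ij})\preceq(a,\ub)$.
\end{proof}

\begin{corollary}\label{star}
If $\X\subseteq\pr^m\times\pr^n$ has property $(\star)$, then $\X$ is ACM.
\end{corollary}

\begin{proof}
If $Q\in\Y_i\setminus\Y_j$ and $Q'\in\Y_j\setminus\Y_i$, then $P_i\times Q$ and
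$P_j\times Q'$ violate $(\star)$. So the $\Y_i$ form a chain. Each is ACM, being a
finite subset of $\pr^n$, and Theorem \ref{inclusion} applies.
\end{proof}

\begin{example}
The converse fails in $\pr^1\times\pr^2$. The ACM set of Example \ref{eight}(i)
contains $P_1\times Q_1$ and $P_2\times Q_2$, but contains neither $P_1\times Q_2$
nor $P_2\times Q_1$. A four-point example is given in \cite[Example 4.2]{FM}.
\end{example}

\section{ACM sets and their separators}

For $P\in\X$, let $\delta_P\in k^{\X}$ be the function equal to $1$ at $P$ and to
$0$ elsewhere. By definition, $P$ has a separator of degree $\ua$ if and only if
$\delta_P\in V_{\ua}$.

\begin{theorem}\label{separator}
Let $\X\subseteq\pnr$ be ACM and let $P\in\X$. Then $|\deg_{\X}(P)|=1$. More
precisely, if $\delta_P=\sum_jc_jf_j$ in an adapted basis with degrees $\ud_j$,
then the only element of $\deg_{\X}(P)$ is $\max\{\ud_j\mid c_j\ne0\}$.
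\end{theorem}

\begin{proof}
The space $V_{\ua}$ is spanned by the $f_j$ with $\ud_j\preceq\ua$, and coordinates
in a basis are unique. So $\delta_P\in V_{\ua}$ if and only if $\ud_j\preceq\ua$
for every $j$ with $c_j\ne0$.
\end{proof}

The same proof shows that every function on an ACM set has a least degree. The
converse of Theorem \ref{separator} fails because the functions $\delta_P$ may
have this property while other functions do not.

\begin{example}
Let $P_1,P_2,P_3$ and $Q_1,Q_2,Q_3$ be two noncollinear triples in $\pr^2$, and let
\[\X=\{P_1\times Q_1,\ P_1\times Q_2,\ P_2\times Q_3,\ P_3\times Q_3\}
\subseteq\pr^2\times\pr^2.\]
The line through $Q_2$ and $Q_3$ gives a separator of $P_1\times Q_1$ of degree
$(0,1)$. No form of degree $(a,0)$ distinguishes this point from $P_1\times Q_2$.
Hence $\deg_{\X}(P_1\times Q_1)=\{(0,1)\}$, and by symmetry $|\deg_{\X}(P)|=1$ for
all four points.

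Now take the function equal to $1$ on the first two points and to $0$ on the last
two. It depends only on the first coordinate, and also only on the second. An
affine linear function can take arbitrary values at three noncollinear points, so
our function lies in $V_{(1,0)}\cap V_{(0,1)}$. It is not constant, so it is not in
$V_{(0,0)}$. By \eqref{meet}, $\X$ is not ACM.
\end{example}

\end{document}
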